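\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\wmax}{w_{\max}}
\newcommand{\pe}{\tilde p}

\title{Weighted Flow Time with Optimal Dependence\\ on an Unknown Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online scheduling on a single machine to minimize weighted flow time, when each job comes with only an estimate of its processing time. The estimates have an unknown multiplicative distortion $\mu$. We give a deterministic algorithm with competitive ratio $O(\mu\cdot\min(\log W,\log\log(\mu P),\log\log(\mu D)))$, where $W$, $P$ and $D$ are the ratios of the largest to the smallest weight, processing time and density. The algorithm is told none of $\mu,W,P,D$.

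The earlier algorithms for this problem, by Azar, Leonardi and Touitou (STOC 2021), must be given $\mu$, and their ratio in terms of $W$ is $O(\mu^2\log W)$. Both obliviousness to $\mu$ (Azar, Leonardi and Touitou, SODA 2022) and linear dependence on $\mu$ (Gupta, Kumar, Panigrahi and Wang, SODA 2026) were known only for unit weights. Linear dependence on $\mu$ is optimal, even for randomized algorithms that know $\mu$.
\end{abstract}

\section{Introduction}

Jobs arrive over time at a single preemptive machine. Each job pays its weight for every unit of time from its release to its completion, and the sum of these payments is the weighted flow time. Let $W$, $P$ and $D$ be the ratios of the largest to the smallest weight, processing time and density (processing time per unit of weight). When processing times are revealed on arrival, Azar and Touitou \cite{AT} achieve a competitive ratio of $O(\log\min(W,P,D))$, building on \cite{CKZ,BD}.

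A scheduler usually has only estimates of the processing times. Azar, Leonardi and Touitou \cite{ALT21} introduced a model in which the estimates have multiplicative \emph{distortion} $\mu$. They gave an $O(\mu^2\log W)$-competitive algorithm, as well as algorithms with ratios $\mathrm{poly}(\mu)\log P$ and $\mathrm{poly}(\mu)\log D$. All of these take a bound on $\mu$ as input, and their guarantees lapse if the bound is wrong. An algorithm that needs no such input is called \emph{distortion-oblivious}.

For unit weights the model is now understood. A distortion-oblivious $O(\mu\log\mu)$-competitive algorithm and a lower bound of $\Omega(\mu)$ appear in \cite{ALT22}, and Gupta, Kumar, Panigrahi and Wang \cite{GKPW} improved the upper bound to $O(\mu)$. This leaves two questions for general weights. Can a distortion-oblivious algorithm match the guarantees of \cite{ALT21}? Can the dependence on $\mu$ be made linear, even if $\mu$ is known?

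\subsection*{Our Results}

One algorithm answers both questions affirmatively. Let $n$ be the number of jobs, and let
\[
M=2+\min\bigl(W,\ n,\ \log(\mu P),\ \log(\mu D)\bigr).
\]
\begin{itemize}
\item We give a deterministic, distortion-oblivious, $O(\mu\log M)$-competitive algorithm. It does not know $W$, $n$, $P$ or $D$. For every fixed $W$ its ratio is $O(\mu)$, which matches the lower bound of \cite{ALT22}.
\item The bound improves on \cite{ALT21} even when $\mu$ is known. It saves a factor of $\mu$ in terms of $W$, and its dependence on $P$ and $D$ is doubly logarithmic. It implies the bound of \cite{GKPW} when $W=1$ and the bound of \cite{AT} when $\mu=1$.
\item The factor $\log M$ is due only to partially processed jobs. At all times, the total weight of the jobs that have not been started is $O(\mu)$ times the weight alive in the optimum.
\end{itemize}
Neither factor of $\mu\log M$ can be replaced by a constant, by \cite{ALT22} and \cite{BC}. We do not show that their product is necessary.

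\subsection*{Related Work}

With exact processing times, Chekuri, Khanna and Zhu \cite{CKZ} obtained the ratio $O(\log^2P)$, and Bansal and Dhamdhere \cite{BD} obtained $O(\log W)$. Bansal and Chan \cite{BC} proved deterministic lower bounds of $\Omega(\sqrt{\log W/\log\log W})$ and $\Omega(\sqrt{\log\log P/\log\log\log P})$. Lindermayr \cite{L} recently ruled out a constant ratio for randomized algorithms as well.

Most work on uncertain processing times without extra speed concerns unit weights. With no estimates, the optimal randomized ratio is $\Theta(\log n)$ \cite{MPT,BL}. Becchetti et al.\ \cite{BLMP} achieve a constant ratio when the power-of-two class of each processing time is known. Distortion-oblivious algorithms for parallel machines are given in \cite{APT}, and estimates that arrive during processing are studied in \cite{GKLSY}.

\subsection*{Our Technique}

\textbf{Bars.} Our bars resemble those of \cite{AT}, which in turn builds on \cite{BD}. There, jobs are stacked by priority, a horizontal bar is drawn, and one shows that the volume covered by the bar is preserved while the algorithm works above it. This invariant fails under distortion. A new job can displace an old one that has a slightly smaller estimate but $\mu$ times the volume.

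We preserve a quantity that the algorithm can observe: the \emph{weight of light, unstarted jobs} under a bar. All jobs are stacked by estimated density. A bar \emph{supports} a weight $c$ if it covers unstarted jobs lighter than $c$ whose total weight is at least $c$. A job may run only if the bar just below it supports every larger weight, up to the largest one present. This refines the rule of \cite{CKZ}, in which light jobs overtake a heavy job once they outweigh it. Our counterpart of the invariant of \cite{AT} is Lemma~\ref{lem:persist}: support that exists while a heavy job waits still exists when that job runs.

\textbf{Partial jobs.} A started job may have almost no volume left, so it gives no lower bound on the optimum. Following \cite{BLMP,ALT22} and especially \cite{GKPW}, we keep started jobs in stacks and pay for them with unstarted jobs. A job that has been used for payment must eventually stop counting as support. The timing of this change is delicate, since it must not break the invariant. It is governed by the \emph{anchors} of Section~\ref{sec:alg}.

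\textbf{Losing $\mu$ only once.} By leaving a job unfinished, the optimum saves the time that the algorithm spent on it. It can give this time to a job that was waiting, and pass it on in the same way along a \emph{chain} of jobs. Chains resemble paths in the borrow graph of \cite{LS}. The invariant implies that if a chain stays under a bar and contains a job of weight $y$, then the unstarted jobs waiting over that bar weigh only $O(y)$, however heavy the last job of the chain is. This fact involves no processing times. We use it to cut the history into phases, and we convert volume into weight once in each phase.

\section{Preliminaries}

\subsection{The Model}

A job $J$ has a release time $r(J)$, a weight $w(J)>0$, a processing time (or volume) $p(J)>0$ and an estimate $\pe(J)>0$. The algorithm learns $w(J)$ and $\pe(J)$ at time $r(J)$. It learns $p(J)$ only when it completes $J$. Its cost is $\sum_J w(J)(C(J)-r(J))$, where $C(J)$ is the completion time. We compare this with the cost of an optimal schedule that knows the whole instance. The distortion is
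\[
\mu=\max_J\frac{p(J)}{\pe(J)}\cdot\max_J\frac{\pe(J)}{p(J)}.
\]
We extend $w$ and $p$ additively to sets of jobs. Logarithms are to base $2$.

\subsection{Common Definitions}

The algorithm rounds each weight up to a power of $2$, which costs a factor of $2$ in the ratio. From now on $w(J)$ is the rounded weight, and $c,c',y$ denote integer powers of $2$. The \emph{density} $d(J)$ will mean $\pe(J)/w(J)$ rounded up to a power of $2$. With $\rho=\frac12\min_J p(J)/\pe(J)$, every job satisfies
\begin{equation}\label{eq:size}
\rho\, w(J)d(J)\ \le\ p(J)\ \le\ 2\mu\rho\, w(J)d(J).
\end{equation}

\begin{defn}
We order the jobs as follows.
\begin{itemize}
\item $J$ is \emph{above} (or higher than) $J'$ if $d(J)<d(J')$. Among jobs of equal density, the one released earlier is higher. Remaining ties are broken in a fixed way.
\item A \emph{bar} is a set $Z$ of jobs that contains every job below any of its members. It \emph{covers} its members, and all other jobs are \emph{over} it.
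\item $Z(J)$ is the bar that covers exactly the jobs strictly below $J$.
\end{itemize}
\end{defn}

A job is \emph{alive} if it has been released and not completed. Releases and completions divide the time during which jobs are alive into \emph{steps}. At the beginning of a step, after all events of that instant, the algorithm \emph{picks} an alive job, and it runs that job for the whole step. A job is \emph{started} when it is first picked. An alive job is \emph{full} before it is started and \emph{partial} afterwards. Statements about the state at a step refer to the moment just before the pick.

\emph{Bin $c$} consists of the alive jobs of weight $c$, and $\wmax$ is the largest weight of an alive job. At time $T$, let $W(T)$ be the total weight of the alive jobs and $F(T)$ the total weight of the full jobs. Let $W^*(T)$ be the total weight alive in the optimum.

\begin{obs}\label{obs:local}
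The cost of the algorithm is $\int W(T)\,dT$. To prove a ratio of $\alpha$, it therefore suffices to show $W(T)\le\alpha W^*(T)$ for every time $T$ in the interior of a step.
\end{obs}

\section{The $O(\mu\log M)$-Competitive Algorithm}\label{sec:alg}

Each bin proposes a candidate, and the algorithm then chooses among the candidates.

\begin{defn}\label{def:cand}
Let $S_1,\dots,S_k$ be the partial jobs of a nonempty bin $c$, in the order in which they were started. We call $S_j$ \emph{even} or \emph{odd} according to $j$.
\begin{itemize}
\item A partial job $S$ \emph{locks} a job $J$, of any weight, if $J$ is below $S$ and was released no later than the time at which $S$ was started.
\item Let $U$ be the highest job of bin $c$. The bin is \emph{blocked} if $U$ is full, $k$ is odd, and the full jobs (of all bins) that are below $U$ and not locked by $S_{k-1}$ have total weight less than $c$. For $k=1$, no job counts as locked here.
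\item The \emph{candidate} of the bin is $S_k$ if the bin is blocked, and $U$ otherwise.
\end{itemize}
\end{defn}

\begin{defn}\label{def:support}
Define the following for $c=\wmax,\wmax/2,\wmax/4,\dots$, in this order.
\begin{itemize}
\item The candidate $U$ of bin $c$ is \emph{ready} if $Z(U)$ supports every $c'\in(c,\wmax]$.
\item The \emph{leader} of $c$ is the highest ready candidate of weight at least $c$.
\item The \emph{anchor} of $c$ is the most recently started job among the even jobs of bin $c$ other than the leader of $c$. There may be no anchor.
\item A job is \emph{$c$-fresh} if it is full and is not locked by the anchor of $c$.
\item A bar \emph{supports} $c$ if the $c$-fresh jobs of weight less than $c$ that it covers have total weight at least $c$.
\end{itemize}
\end{defn}

Support is defined even when bin $c$ is empty. If a bar supports $c$, so does every bar containing it. The candidate of bin $\wmax$ is always ready, so the following rule is well defined.

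\begin{center}
\fbox{\parbox{0.88\textwidth}{
\textbf{Algorithm 1.}\\
On the release of $J$: round $w(J)$, compute $d(J)$, and put $J$ in bin $w(J)$.\\
At the beginning of each step: pick the highest ready candidate.}}
\end{center}

The picked job $H$ is the leader of every $c\le w(H)$.

\section{Analysis of the $O(\mu\log M)$-Competitive Algorithm}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Algorithm 1 is $O(\mu\log M)$-competitive on every instance, where $\mu$ is the distortion of the instance and $M=2+\min(W,n,\log(\mu P),\log(\mu D))$.
\end{thm}

We first show that support persists (Lemma~\ref{lem:persist}), and deduce that the full jobs pay for the partial jobs of any one bin (Lemma~\ref{lem:partial}). Lemmas~\ref{lem:over} and~\ref{lem:chain} limit the jobs that can wait over a bar. Lemma~\ref{lem:full} then compares the full jobs with the optimum.

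\begin{prop}\label{prop:basic}
The following hold at every step.
\begin{enumerate}
\item[(a)] In each bin, $d(S_1)>\dots>d(S_k)$, and the candidate is $S_k$ or a job above it. A partial job never changes parity, and $S_{j+1}$ locks every job that $S_j$ locks.
\item[(b)] If bin $c$ is blocked and $U$ is its highest job, then the $c$-fresh jobs below $U$ weigh less than $c$ in total. In particular, $Z(U)$ does not support $c$.
\item[(c)] Let $U$ be the leader of $w(U)$. No alive job heavier than $U$ is above $U$. If $U$ is full or even, then no alive job of weight at least $w(U)$ is above $U$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A job is started only when it is the highest in its bin. Hence $S_{j+1}$ is above $S_j$, and it was released after $S_j$ was started. By the tie-breaking rule, $d(S_{j+1})<d(S_j)$. The claims about the candidate and about locks follow. No job below $S_j$ in its bin runs while $S_j$ is partial, so the index $j$ does not change.

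(b) Here $k$ is odd. If $k>1$, the even job $S_{k-1}$ is not the candidate, so it is the anchor of $c$. If $k=1$, there is no anchor. The claim is now the definition of a blocked bin.

(c) Suppose that the highest job $U'$ of some bin $c>w(U)$ is above $U$. Since $U$ is ready, $Z(U')\supseteq Z(U)$ supports every $c'\in[c,\wmax]$. By (b), bin $c$ is not blocked. So $U'$ is a ready candidate above the leader $U$, a contradiction. If $U$ is full or even, its own bin is not blocked, and $U$ is the highest job in that bin.
\end{proof}

\begin{lem}\label{lem:persist}
Let $H$ be alive at step $s$ and picked at step $t\ge s$, and let $c\le w(H)$. If a bar $Z$ supports $c$ at step $s$, then it supports $c$ at step $t$.
\end{lem}

\begin{proof}
Fix $H$ and $t$. We prove the statement for all $s$ and $Z$ by downward induction on $c$.

Suppose first that $c$ has an anchor $S$ at step $t$. Since $H$ is the leader of $c$ at that step, $S\ne H$.

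\smallskip
\textbf{Claim.} $S$ is not the leader of $c$ at any step $s'\le t$ at which $H$ is alive.

\smallskip
Suppose that it is. At step $s'$ the job $S$ is full or even, so $H$ is below $S$ by Proposition~\ref{prop:basic}(c). Since $S$ is ready at step $s'$, the bar $Z(S)$ then supports every $c'\in(c,w(H)]$. By the induction hypothesis it supports these values at step $t$ as well. (For $c=w(H)$ there are none.) At step $t$ it also supports every $c'\in(w(H),\wmax]$, because $H$ is ready and $Z(H)\subseteq Z(S)$. The candidate of bin $c$ at step $t$ is $S$ or a job above $S$. It is therefore ready and above $H$, which contradicts the choice of $H$. This proves the claim.

\smallskip
The job $S$ was the leader of $c$ when it was started. By the claim, this happened before $H$ was released. So at every step from $s$ to $t$, the job $S$ is even and is not the leader of $c$. The anchor of $c$ at each such step is thus $S$ or a job of the same bin started after $S$. By Proposition~\ref{prop:basic}(a), a job that is $c$-fresh at any of these steps is not locked by $S$.

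Let $\Phi$ be the changing set of full jobs that are lighter than $c$, covered by $Z$ and not locked by $S$. If $c$ has no anchor at step $t$, omit the last condition. In both cases, at each step from $s$ to $t$, the set $\Phi$ contains all $c$-fresh jobs lighter than $c$ that $Z$ covers. At step $t$ it consists of exactly those jobs.

At step $s$ we have $w(\Phi)\ge c$. The set loses a member $J$ only when $J$ is picked. Then $J$ is ready and $w(J)<c\le w(H)\le\wmax$, so $Z(J)$ supports $c$. As $Z(J)\subseteq Z\setminus\{J\}$, the other members of $\Phi$ weigh at least $c$. Hence $w(\Phi)\ge c$ at step $t$.
\end{proof}

\begin{cor}\label{cor:lifo}
Suppose that $S$ is picked at a step at which a job $H$ below $S$ is alive. Then $H$ is not picked at any later step at which $S$ is alive.
\end{cor}

\begin{proof}
Suppose that $H$ is picked at such a step $t$. By Proposition~\ref{prop:basic}(c), $w(H)\ge w(S)$. At step $t$, the bar $Z(S)$ supports every $c\in(w(S),w(H)]$ by Lemma~\ref{lem:persist}. It supports every $c\in(w(H),\wmax]$ because $H$ is ready. The candidate of the bin of $S$ is then ready and above $H$, a contradiction.
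\end{proof}

\begin{lem}\label{lem:partial}
At any time $T$ in the interior of a step, the partial jobs of bin $c$ weigh at most $2F(T)+c$ in total.
\end{lem}

\begin{proof}
Let these jobs be $S_1,\dots,S_k$. When $S_{2j}$ was started, its bin had $2j-1$ partial jobs and was not blocked. So there was a set $E_j$ of full jobs below $S_{2j}$, with $w(E_j)\ge c$, none of them locked by $S_{2j-2}$ if $j>1$. The jobs of $E_j$ are locked by $S_{2j}$ and by all later jobs in the list. Hence the sets $E_j$ are disjoint. By Corollary~\ref{cor:lifo}, their jobs are still full at time $T$. Thus $\lfloor k/2\rfloor c\le F(T)$.
\end{proof}

We next bound the weight that waits over a bar while the algorithm works under it.

\begin{lem}\label{lem:over}
Suppose that at some step a bar $Z$ covers the picked job and supports every $c\in(y,\wmax]$. Then the alive jobs over $Z$ satisfy the following.
\begin{enumerate}
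\item[(a)] Each has weight at most $y$. If one has weight exactly $y$, then bin $y$ is blocked.
\item[(b)] The full ones have total weight at most $5y$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $Z$ covers the picked job, no candidate over $Z$ is ready.

(a) Let $c\ge y$, and suppose that the highest job $U$ of bin $c$ is over $Z$. Then $Z\subseteq Z(U)$, so $U$ would be ready if it were the candidate. Hence bin $c$ is blocked. By Proposition~\ref{prop:basic}(b), $Z$ does not support $c$, and so $c=y$.

(b) Let $J$ be a full job over $Z$.

\textbf{Case 1:} $Z(J)$ fails to support some $c\in(w(J),\wmax]$. Assign $J$ to the largest such $c$, and note that $c\le y$. The job $J$ is $c$-fresh. Otherwise the anchor of $c$ would be above $J$, and so would the candidate of bin $c$; by the maximality of $c$, that candidate would be ready.

Let $J^*$ be the highest job assigned to $c$. The other jobs assigned to $c$ are $c$-fresh, lighter than $c$ and covered by $Z(J^*)$, which does not support $c$. So they weigh less than $c$. Together with $J^*$ they weigh less than $3c/2$.

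\textbf{Case 2:} $Z(J)$ supports every $c\in(w(J),\wmax]$. The candidate of the bin of $J$ must be below $J$, as it would otherwise be ready. So the bin is blocked, and all its partial jobs are below $J$. In particular $J$ is $w(J)$-fresh. By Proposition~\ref{prop:basic}(b), $J$ is the highest job of its bin. Each bin therefore contributes at most one job to this case, and by (a) only bins $c\le y$ contribute.

The total weight is at most $\sum_{c\le y}(3c/2+c)=5y$.
\end{proof}

\begin{defn}
A \emph{chain} is a sequence of steps $t_1<\dots<t_q$, with $q\ge1$, such that the job picked at $t_{l+1}$ is alive at $t_l$ for every $l<q$. The \emph{jobs of the chain} are those picked at these steps. The \emph{weight of the chain} is the smallest weight of any of its jobs.
\end{defn}

\begin{lem}\label{lem:chain}
Let $t_1<\dots<t_q$ be a chain of weight $y$.
\begin{enumerate}
\item[(a)] If a bar $Z$ covers all jobs of the chain, then at step $t_q$ it supports every $c\in(y,\wmax]$.
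\item[(b)] If $y$ has an anchor at step $t_q$, then this anchor was started before step $t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We use induction on $q$. Let $H$ be the job picked at $t_q$. Since $H$ is ready and $Z(H)\subseteq Z$, the bar supports every $c\in(w(H),\wmax]$. Suppose that $y<c\le w(H)$. Then $q>1$, and the chain without its last step also has weight $y$. The job $H$ is alive at $t_{q-1}$, so $c\le\wmax$ at that step, and $Z$ supports $c$ there by induction. By Lemma~\ref{lem:persist}, it supports $c$ at $t_q$.

(b) Let $S$ be the anchor. The job picked at $t_q$ is the leader of $y$, so it is not $S$. Suppose that $S$ is picked at some step in $[t_1,t_q)$, and let $s$ be the last such step. Choose $l$ with $t_l\le s<t_{l+1}$, and let $H$ be the job picked at $t_{l+1}$. Then $H\ne S$, the job $H$ is alive at $s$, and $w(H)\ge y=w(S)$. At step $s$ the job $S$ is full or even, so $H$ is below $S$ by Proposition~\ref{prop:basic}(c). But $S$ is still alive at $t_{l+1}$, which contradicts Corollary~\ref{cor:lifo}.
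\end{proof}

The arguments so far have not used processing times. They enter in the next lemma.

\begin{lem}\label{lem:full}
At any time $T$ in the interior of a step, $F(T)\le109\mu W^*(T)$, and every alive job has weight at most $218\mu W^*(T)$.
\end{lem}

\begin{proof}
Let $Q^*$ be the set of jobs alive in the optimum at time $T$, and let $x=w(Q^*)=W^*(T)$. Consider the busy period of the algorithm that contains $T$. Number its steps $1,2,\dots$, and ignore everything after time $T$. By convention, no job is alive at step $0$.

\smallskip
\textbf{Phases.} Set $\tau_0=0$ and $y_0=0$. Given $\tau_{i-1}$, define
\[
A_i=Q^*\cup\{J: J\text{ is alive at step }\tau_{i-1}\}.
\]
If no job of $A_i$ is picked after step $\tau_{i-1}$, stop, and set $m=i-1$ and $d_{m+1}=0$. Otherwise make the following choices.
\begin{itemize}
\item Let $d_i$ be the largest density of a job of $A_i$ that is picked after step $\tau_{i-1}$. Let $Z_i$ be the bar that covers the jobs of density at least $d_i$.
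\item Consider the chains that begin after step $\tau_{i-1}$ with a job of $A_i$, and whose jobs are all covered by $Z_i$. At least one exists. Let $\mathcal C_i$ be one that ends as late as possible.
\item Let $\tau_i$ be the last step of $\mathcal C_i$, let $U_i$ be its first job, and let $y_i$ be its weight.
\end{itemize}
Phase $i$ consists of the steps in $(\tau_{i-1},\tau_i]$. Note that $d(U_i)=d_i$.

We have $d_{i+1}<d_i$. Indeed, suppose that a job of $A_{i+1}$ covered by $Z_i$ is picked after $\tau_i$. If it is in $Q^*$, that step alone is a chain of the kind considered in phase $i$. Otherwise it is alive at $\tau_i$, and the step extends $\mathcal C_i$. Both contradict the choice of $\mathcal C_i$.

By Lemma~\ref{lem:chain}(a), Lemma~\ref{lem:over} applies at step $\tau_i$ with $Z_i$ and $y_i$. If $U_i\notin Q^*$, then $i>1$, and $U_i$ is alive at $\tau_{i-1}$ and over $Z_{i-1}$. Hence
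\begin{equation}\label{eq:mono}
y_i\le w(U_i)\le y_{i-1}\qquad\text{whenever }U_i\notin Q^*.
\end{equation}
If $U_i\in Q^*$, then $y_i\le w(U_i)\le x$. By induction, $y_i\le x$ for all $i$.

\smallskip
\textbf{Claim 1.} For $1\le i\le m+1$, let $R_i$ be the set of jobs outside $Q^*$ that are first alive at a step after $\tau_{i-1}$. The volume of $R_i$ that remains in the algorithm at time $T$ is at most
\[
v_i=p(\{J\in A_i: d(J)\le d_i\}).
\]

Let $\ell$ be the total length of the steps after $\tau_{i-1}$, up to time $T$. The optimum processes all of $R_i$ during these steps, so $p(R_i)\le\ell$. Throughout these steps the algorithm runs either a job of $R_i$ or a job of $A_i$ with density at most $d_i$. So it spends at least $\ell-v_i\ge p(R_i)-v_i$ time on $R_i$. This proves the claim.

\smallskip
Since $v_{m+1}=0$, no job of $R_{m+1}$ is alive at time $T$. Let $G_i$ be the set of jobs outside $Q^*$ that are first alive in phase $i$ and are full at time $T$. Then
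\begin{equation}\label{eq:F}
F(T)\le x+\sum_{i=1}^m w(G_i).
\end{equation}

\textbf{Claim 2.} For $1\le i\le m$,
\[
w(G_i)\le 5y_i+18\mu y_{i-1}+2\mu x_i,
\qquad\text{where}\qquad
x_i=\sum_{J\in Q^*,\ d(J)\le d_i}w(J)\frac{d(J)}{d_i}.
\]

The jobs of $G_i$ are full at step $\tau_i$. Those over $Z_i$ weigh at most $5y_i$ by Lemma~\ref{lem:over}(b). Those covered by $Z_i$ have density at least $d_i$. By \eqref{eq:size} and Claim 1, they weigh at most $v_i/(\rho d_i)$.

To bound $v_i$, consider the jobs alive at $\tau_{i-1}$ that have density at most $d_i$. For $i=1$ there are none. For $i>1$ they are over $Z_{i-1}$. By Lemma~\ref{lem:over}, each weighs at most $y_{i-1}$, and the full ones weigh at most $5y_{i-1}$ in total. By Proposition~\ref{prop:basic}(a), at most one of them is partial for each pair of a weight and a density. Summing a geometric series in each of the two coordinates, the partial ones contribute at most $4y_{i-1}d_i$ to $\sum w(J)d(J)$. The full ones contribute at most $5y_{i-1}d_i$. By \eqref{eq:size}, $v_i\le2\mu\rho d_i(x_i+9y_{i-1})$, and the claim follows.

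\smallskip
The $d_i$ are distinct powers of $2$, so $\sum_i x_i\le2x$. The sum of the $y_i$ may be much larger, because a value can repeat many times. Call phase $i$ a \emph{repeat} if $U_i\notin Q^*$ and $y_i=y_{i-1}$. A \emph{group} consists of a phase that is not a repeat, together with all the consecutive repeats that follow it. Its \emph{value} is the common $y_i$ of its phases.

If a group begins with a phase $i$ that has $U_i\in Q^*$, its value is at most $w(U_i)$. These jobs $U_i$ are distinct, since their densities are. By \eqref{eq:mono}, any other group has at most half the value of the preceding group. Therefore the values of all groups sum to at most $2x$.

\smallskip
\textbf{Claim 3.} If phases $a,\dots,b$ form a group of value $y$, then $\sum_{a<i<b}w(G_i)\le6y$.

Assume that $b\ge a+2$, as otherwise the sum is empty. Let $G=\bigcup_{a<i<b}G_i$ and $t=\tau_{b-1}$. All jobs of $G$ are full at step $t$. Those over $Z_{b-1}$ weigh at most $5y$ by Lemma~\ref{lem:over}(b).

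For each repeat $i$, the job $U_i$ is alive at $\tau_{i-1}$. So the concatenation of $\mathcal C_a,\dots,\mathcal C_{b-1}$ is a chain of weight $y$ that ends at $t$. By Lemma~\ref{lem:chain}(b), the anchor of $y$ at step $t$, if there is one, was started before step $\tau_a$. The jobs of $G$ were released later, so they are all $y$-fresh at step $t$.

By \eqref{eq:mono}, $w(U_b)=y$. This job is alive at step $t$ and over $Z_{b-1}$. By Lemma~\ref{lem:over}(a), bin $y$ is blocked at step $t$, and its highest job is over $Z_{b-1}$. By Proposition~\ref{prop:basic}(b), the $y$-fresh jobs covered by $Z_{b-1}$ weigh less than $y$. This proves the claim.

\smallskip
Apply Claim 2 to the first and last phase of each group, and Claim 3 to the other phases. A group of value $y$ whose predecessor has value $y'$ (with $y'=0$ for the first group) contributes at most $16y+18\mu y+18\mu y'$, apart from the terms $2\mu x_i$. By \eqref{eq:F} and $\mu\ge1$,
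\[
F(T)\le x+(16+36\mu)\cdot2x+2\mu\cdot2x\le109\mu x.
\]

Finally, let $H$ be alive at time $T$ with $w(H)>x$. Then $H\notin Q^*$ and $H\notin R_{m+1}$. So $m\ge1$, and $H$ is alive at step $\tau_m$. Since $w(H)>y_m$, the bar $Z_m$ supports $w(H)$ at that step. The supporting jobs are full and belong to $A_{m+1}$, so none of them is picked after $\tau_m$. At most one is picked at $\tau_m$, and its weight is at most $w(H)/2$. Hence $F(T)\ge w(H)/2$, which gives $w(H)\le218\mu x$.
\end{proof}

It remains to sum over the bins.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a time $T$ in the interior of a step, and let $X=218\mu W^*(T)$. By Lemma~\ref{lem:full}, $F(T)\le X/2$, and only bins $c\le X$ are nonempty. By Lemma~\ref{lem:partial}, the partial jobs of each bin weigh at most $2X$. There are at most $\log W+2$ nonempty bins, so
\[
W(T)\le X/2+2X(\log W+2).
\]

The estimates vary by a factor of at most $\mu P$. With rounded weights, the quotients $\pe(J)/w(J)$ vary by a factor of at most $2\mu D$. The partial jobs of a bin have distinct densities, so their number is at most
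\[
K=\min\bigl(n,\ \log(\mu P)+2,\ \log(\mu D)+3\bigr).
\]
At most $\log K+1$ bins have $X/K<c\le X$, and each contributes at most $2X$ of partial weight. The remaining bins contribute at most $\sum_{c\le X/K}Kc\le2X$ together. Hence
\[
W(T)\le X/2+2X(\log K+2).
\]

The smaller of the two bounds is $O(\mu\log M)\cdot W^*(T)$. Observation~\ref{obs:local}, with the factor $2$ for rounding the weights, completes the proof.
\end{proof}

\end{document}
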